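\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wrap}{wrap}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{MainThm}{Theorem~\ref{main}}
\newtheorem*{ChainThm}{Theorem~\ref{chain}}
\newtheorem*{SplitThm}{Theorem~\ref{splitting}}

\tikzset{over/.style={preaction={draw=white,line width=5pt},thick}}
\newcommand{\clasp}[2]{%
  \draw[#1,thick] plot[domain=-2:0] (\x,{1-(\x)*(\x)});
  \draw[over,#2] plot[domain=-2:2] (\x,{(\x)*(\x)-1});
  \draw[over,#1] plot[domain=0:2] (\x,{1-(\x)*(\x)});}

\begin{document}
\title{Clasps and the categorified wrapping conjecture\\ for string link satellites}
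\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Martin's theorem that the categorified wrapping conjecture passes from an annular link to its string link satellites. In place of the Batson-Seed spectral sequence we use a diagram in which two sublinks meet only in a row of clasps. On such a diagram the link splitting inequality reduces to a parity count and the rank of a triangular matrix. The proof works over any field and over the integers. It also gives Martin's theorem on satellites of chains without using instanton homology.
\end{abstract}

\section{Introduction}

Khovanov's categorification of the Jones polynomial~\cite{Kh} was carried over to links in a thickened annulus $A\times I$ by Asaeda-Przytycki-Sikora~\cite{APS}. The resulting invariant $\AKh(L)$ has an extra grading $k$, the annular grading. This grading is bounded by the wrapping number $\wrap(L)$, the least number of points in which a transverse meridional disk meets $L$. Hoste-Przytycki~\cite{HP} conjectured that the Kauffman bracket always attains the corresponding bound. Grigsby proposed the following homological version in 2010; see~\cite{Martin} for its history.

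\begin{conj}[The categorified wrapping conjecture]
For every annular link $L$, the largest $k$ with $\AKh^k(L)\neq0$ is $\wrap(L)$.
\end{conj}

The conjecture of Hoste-Przytycki was recently disproved by Ren~\cite{Ren}, whose example does satisfy the categorified conjecture. The latter was proved for closures of string links by Grigsby-Ni~\cite{GN}. Daniels-Zhang~\cite{DZ} proved it for alternating links and, more generally, for diagrams with a suitable resolution and for their blackboard cables.

In this paper we reprove the main theorem of Martin~\cite[Theorem~4.1]{Martin}, which makes no assumption about diagrams.

\begin{MainThm}
Suppose that the annular link $L$ satisfies the categorified wrapping conjecture. For each component of $L$ choose a tangle $T_i$ made of an $m$-string link and any number of closed components, and replace that component by the closure $s_i$ of $T_i$. Then the resulting satellite $L_{m,\mathbf s}$ satisfies the categorified wrapping conjecture.
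\end{MainThm}

The same argument gives~\cite[Theorem~4.2]{Martin}. The links in this second theorem are among those used in~\cite{Martin} to show that the top annular grading can be unbounded in Khovanov homology while staying bounded in Floer homology.

\begin{ChainThm}
Let $L^n$ be the annular closure of a vertical stack of $n$ clasps. Every string link satellite $L^n_{\mathbf m,\mathbf s}$ satisfies the categorified wrapping conjecture, even when the number of strands $m_i$ varies with the component.
\end{ChainThm}

We follow Martin in deducing both theorems from a link splitting inequality. Here $R\sqcup B$ denotes the link obtained by placing $R$ and $B$ over disjoint concentric annuli.

\begin{SplitThm}
If an annular link $L$ is the union of disjoint sublinks $R$ and $B$, then over any field and for every $k$,
\[\dim\AKh^k(L)\geq\dim\AKh^k(R\sqcup B).\]
\end{SplitThm}

This inequality is due to Batson-Seed~\cite{BS} in $S^3$ and to Martin in the annulus. Their proof perturbs the differential of an arbitrary diagram with the help of a sign assignment. It then shows that the perturbed homology is unchanged by crossing changes between $R$ and $B$ and by each of the three Reidemeister moves, so that the sublinks can be pulled apart. We instead do all of the isotopy first, in ordinary annular Khovanov homology, and arrive at a diagram where $R$ and $B$ meet only in clasps. The complex of $R\sqcup B$ is then visibly a quotient of the complex of $L$, and the perturbation is a sum of identity maps which cancels the kernel. No invariance property of the perturbed complex is needed.

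The complex of a clasp also replaces the other two inputs to Martin's proofs: a connected sum formula from~\cite{GN} and, for Theorem~\ref{chain}, the results of Xie and Xie-Zhang on instanton homology~\cite{Xie,XZ}. We quote only the construction and invariance of $\AKh$ and the value of the Jones polynomial at $1$.

The local algebra is not new. The three-term complex of a clasp goes back to Khovanov's computation for $(2,n)$ torus links~\cite{Kh}; see also~\cite{BN}. The idea of adding a backward differential is that of Batson-Seed. Its form on a full twist appears, for Soergel bimodules, in the $y$-ification of Gorsky-Hogancamp~\cite{GH}; see~\cite[Section~5]{GKS}, and see~\cite{GL,Sano} for related constructions in Khovanov homology. Our contribution is to combine this algebra with the diagram of Lemma~\ref{position}. We do not recover the spectral sequence of~\cite{Martin} as a link invariant, and we do not revisit the Kauffman bracket computations of that paper, which are independent of link splitting.

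Section~\ref{Background} recalls the annular complex and simplifies it at a clasp. Section~\ref{SplitSection} proves Theorem~\ref{splitting}, and Section~\ref{Applications} deduces Theorems~\ref{main} and~\ref{chain}.

\section{Background}\label{Background}

We work over an arbitrary field $\F$. We ignore the quantum grading and overall shifts of the homological grading, so links need not be oriented.

\subsection{Annular Khovanov homology}

A \emph{state} of a diagram in $A$ labels each crossing by $0$ or $1$, and so resolves the diagram into circles. It is assigned a tensor product of copies of $\F[X]/(X^2)$, one for each circle. On an essential circle $1$ and $X$ have $k$-gradings $1$ and $-1$, and on a trivial circle both have $k$-grading $0$.

Khovanov's merge and split maps do not increase $k$, and neither does multiplication by $X$ on the circle through a point $p$. In the annular theory one keeps the parts which preserve $k$. We call these the \emph{saddle maps} and $x_p$. Thus $x_p$ depends only on the circle through $p$, squares to zero, and vanishes if that circle is essential. Saddle maps and maps $x_p$ located at disjoint places commute, since they do so in Khovanov's theory. Splitting a small trivial circle off the circle through $p$ is the map
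\begin{equation}\label{splitmap}
v\longmapsto v\otimes X+x_pv\otimes1.
\end{equation}

The annular complex is the direct sum over all states, with homological degree the sum of the labels. The differential is the sum of the saddle maps which raise one label. To fix signs we order the crossings and multiply a map at a given crossing by $(-1)^a$, where $a$ is the sum of the earlier labels. Different orders give isomorphic complexes. The homology $\AKh^k(L)$ in annular grading $k$ is an invariant of the link $L\subset A\times I$~\cite{APS,Roberts}; see also~\cite[Section~2]{DZ}.

Write $\deg L$ for the largest $k$ with $\AKh^k(L)\neq0$. We will use the standard facts
\begin{equation}\label{basic}
0\leq\deg L\leq\wrap(L),\qquad \deg(R\sqcup B)=\deg R+\deg B.
\end{equation}
For the upper bound, take a diagram meeting a radial arc in $\wrap(L)$ points; no state has more essential circles than this. For the lower bound, let $\chi_k$ be the Euler characteristic of $\AKh^k(L)$. Exchanging $1$ and $X$ shows that $\chi_k=\chi_{-k}$. Up to sign, $\sum_k\chi_k$ is the unnormalized Jones polynomial at $q=1$, which is $2^c$ for a $c$-component link. So $\chi_k\neq0$ for some $k\geq0$. The last formula holds because the complex of a disjoint union of diagrams is the tensor product of their complexes.

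\subsection{The complex of a clasp}

A \emph{clasp} is a part of a diagram which looks like the left of Figure~\ref{claspfig}, with lower endpoints $p$ and $q$. Its $00$-resolution is $\sP$, its $01$- and $10$-resolutions are $\sE$, and its $11$-resolution is $\sE$ with a small circle in the middle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.5cm,y=.3cm]
  \clasp{black}{black}
  \node[below] at (-2,-3) {$p$}; \node[below] at (2,-3) {$q$};
  \begin{scope}[shift={(9,0)}]
    \draw[thick] (-2,3) .. controls (-1,0.3) and (1,0.3) .. (2,3);
    \draw[thick] (-2,-3) .. controls (-1,-0.3) and (1,-0.3) .. (2,-3);
    \node[below] at (-2,-3) {$p$}; \node[below] at (2,-3) {$q$};
    \node at (-3,0) {$\sP=$};
  \end{scope}
  \begin{scope}[shift={(18,0)}]
    \draw[thick] (-2,3) .. controls (-0.4,1.5) and (-0.4,-1.5) .. (-2,-3);
    \draw[thick] (2,3) .. controls (0.4,1.5) and (0.4,-1.5) .. (2,-3);
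    \node[below] at (-2,-3) {$p$}; \node[below] at (2,-3) {$q$};
    \node at (-3,0) {$\sE=$};
  \end{scope}
\end{tikzpicture}
\caption{A clasp and the flat tangles $\sP$ and $\sE$.}\label{claspfig}
\end{figure}

\begin{lem}\label{clasplem}
Given disjoint clasps in a diagram of $L$, one may compute $\AKh^k(L)$ by treating each clasp like a single crossing with three possible labels $0,1,2$, whose resolutions and maps are
\[\sP\xrightarrow{\ \mathrm{saddle}\ }\sE\xrightarrow{\ x_p-x_q\ }\sE.\]
The homological degree and the signs are given by the same rules as before.
\end{lem}

\begin{proof}
We treat the clasps one at a time, putting the two crossings of the current clasp first in the order. Let $C_\sP$ and $C_\sE$ be the complexes obtained by replacing it with $\sP$ and $\sE$. The whole complex is the total complex of
\[C_\sP\longrightarrow C_\sE\oplus C_\sE\longrightarrow C_\sE\otimes\F[X]/(X^2).\]
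Both components of the first map are the saddle map. By~\eqref{splitmap} the second map is
\[(a,b)\longmapsto(a-b)\otimes X+(x_pa-x_qb)\otimes1.\]
So $C_\sP$, the diagonal of $C_\sE\oplus C_\sE$, and $C_\sE\otimes1$ form a subcomplex, which is the complex in the statement. The quotient is the cone of an isomorphism $C_\sE\to C_\sE\otimes X$, so it is acyclic.
\end{proof}

\section{Annular link splitting with clasps}\label{SplitSection}

Let $L=R\cup B$, and call the strands of $R$ red and those of $B$ blue. We give the interior of $A\times I$ coordinates $(\theta,y,z)\in S^1\times\mathbb R\times\mathbb R$, where $y$ is radial and $z$ is the height forgotten in a diagram.

\begin{lem}\label{position}
The link $L$ has a diagram as in Figure~\ref{positionfig}: it is red in $y\leq-3$, it is blue in $y\geq3$, and in between it is a row of disjoint clasps. Replacing every clasp with $\sP$ gives a diagram of $R\sqcup B$.
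\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.42cm,y=.24cm]
  \fill[blue!10] (-4,3) rectangle (22,7.5);
  \fill[red!10] (-4,-3) rectangle (22,-9);
  \draw[dashed] (-4,-9)--(-4,7.5) (22,-9)--(22,7.5);
  \node at (9,5.2) {blue tangle};
  \node at (9,-7.4) {red tangle};
  \foreach \pos/\lab in {0/1,7/2,18/r}{
    \begin{scope}[shift={(\pos,0)}]
      \clasp{red}{blue}
      \node[below] at (-2,-3) {$p_{\lab}$};
      \node[below] at (2,-3) {$q_{\lab}$};
    \end{scope}}
  \node at (12.5,0) {$\cdots$};
  \node[right] at (22,3) {$y=3$};
  \node[right] at (22,-3) {$y=-3$};
\end{tikzpicture}
\caption{Two sublinks meeting only in clasps. The dashed sides are identified.}\label{positionfig}
\end{figure}

\begin{proof}
We first look at $L$ from the side, by a generic projection to the $(\theta,z)$ cylinder. The function $y$ on $L$ may be replaced by any function which orders the two points over each double point in the same way, since linear interpolation is then an isotopy.

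Call a double point \emph{exceptional} if it involves both colors and the red point has the larger $y$. After an isotopy of the cylinder, the exceptional points have distinct $\theta$-coordinates, and near each of them the red and blue strands are straight with slopes $1$ and $-1$ respectively. Fix a small $\epsilon>0$. Choose the new function $y$ so that near each exceptional point $(\theta_0,z_0)$ the red and blue strands are
\[(\theta_0+\epsilon t,\ 1-t^2,\ z_0+\epsilon t)\quad\text{and}\quad(\theta_0+\epsilon t,\ t^2-1,\ z_0-\epsilon t),\qquad |t|\leq2.\]
Everywhere else take $y<-3$ on $R$ and $y>3$ on $B$, keeping the order at double points of a single color. This respects the order at every double point.

Now forget $z$ instead of $y$, after a small perturbation in $|y|>3$. Each displayed pair of arcs becomes a pair of parabolas crossing at $t=\pm1$, with red on top at $t=1$ and blue on top at $t=-1$. This is the clasp of Figure~\ref{claspfig}. Replacing the clasps with $\sP$ pulls the red parabolas into $y<0$ and the blue ones into $y>0$, which changes each of $R$ and $B$ by an isotopy.
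\end{proof}

We also need a standard piece of linear algebra.

\begin{lem}\label{ranklem}
Let $d$ and $h$ be anticommuting differentials of degrees $1$ and $-1$ on a finite-dimensional graded vector space $W$. Then $\dim H(W,d+h)$ is at most $\dim H(W,d)$ and at most $\dim H(W,h)$.
\end{lem}

\begin{proof}
The matrix of $d+h$ is block triangular with diagonal blocks $d\colon W_i\to W_{i+1}$, so $\rank(d+h)\geq\rank d$. Reversing the grading gives $\rank(d+h)\geq\rank h$. Finally, $\dim H(W,\partial)=\dim W-2\rank\partial$ for any differential $\partial$.
\end{proof}

\begin{thm}\label{splitting}
If an annular link $L$ is the union of disjoint sublinks $R$ and $B$, then over any field and for every $k$,
\[\dim\AKh^k(L)\geq\dim\AKh^k(R\sqcup B).\]
In particular $\deg L\geq\deg R+\deg B$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{clasplem} to the $r$ clasps of Figure~\ref{positionfig}, and let $(C,d)$ be the resulting complex in annular grading $k$.

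\emph{Step~1: A second differential.} Labels $1$ and $2$ at a clasp give the same resolution. Let $h_i$ change the label of the $i$-th clasp from $2$ to $1$ by the identity map, with the usual sign, and let it vanish when that label is $0$ or $1$. Put $h=\sum_ih_i$. By the sign rule, $h_i$ anticommutes with the other $h_j$ and with the terms of $d$ at all other clasps and crossings. Since $h_i^2=0$, we get $h^2=0$. If $d_i$ is the term of $d$ at the $i$-th clasp, then
\[d_ih_i+h_id_i=x_{p_i}-x_{q_i}.\]
For labels $1$ and $2$ this is immediate. For label $0$ both sides vanish, because an arc of $\sP$ joins $p_i$ to $q_i$. Hence
\[dh+hd=\sum_ix_{p_i}-\sum_ix_{q_i}.\]

In any state, the arcs of the resolution in $y\leq-3$ pair off the points $p_1,q_1,\dots,p_r,q_r$, which lie in this cyclic order on the circle $y=-3$. Each arc cuts off a disk, and the other endpoints on that disk are paired among themselves, so there are an even number of them. Thus every arc joins some $p_i$ to some $q_j$, and then $x_{p_i}=x_{q_j}$ on that state. The two sums cancel, so $dh+hd=0$.

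\emph{Step~2: Comparing ranks.} Let $N\subset C$ be the sum over the states in which some clasp has a non-zero label. Then $d(N)\subset N$ and $h(C)\subset N$. By Lemma~\ref{position}, the quotient $(C/N,d+h)=(C/N,d)$ computes $\AKh^k(R\sqcup B)$.

The complex $(N,h)$ is a direct sum indexed by the non-empty set of clasps with non-zero label. If the $i$-th clasp is in this set, the summand is the cone of the isomorphism $h_i$ from its label $2$ half to its label $1$ half. So $(N,h)$ is acyclic, and by Lemma~\ref{ranklem} so is $(N,d+h)$. The quotient map is therefore an isomorphism on homology for $d+h$. Using Lemma~\ref{ranklem} once more,
\[\dim\AKh^k(R\sqcup B)=\dim H(C,d+h)\leq\dim H(C,d)=\dim\AKh^k(L).\]
The statement about degrees follows from~\eqref{basic}.
\end{proof}

\section{Satellites and the maximal annular grading}\label{Applications}

Let $L$ have components $K_1,\dots,K_n$. For each $i$ let $T_i\subset D^2\times I$ be a tangle made of an $m_i$-string link and any number of closed components. As in~\cite{Martin}, each strand of a string link closes up to its own component: the $j$-th strand runs from $(a_j,0)$ to $(a_j,1)$ for some $a_j\in D^2$. The strands and closed components may be knotted and linked in any way. Identify a tubular neighborhood of $K_i$ with $D^2\times S^1$, using any framing, and replace $K_i$ by the closure $s_i$ of $T_i$. We call the result $L_{\mathbf m,\mathbf s}$, or $L_{m,\mathbf s}$ if every $m_i$ equals $m$.

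Since the strands may be knotted, we first check that local knots do not lower the degree.

\begin{lem}\label{local}
If $L\#K$ is obtained by tying a knot $K$ into a strand of $L$ inside a ball, then $\deg(L\#K)\geq\deg L$.
\end{lem}

\begin{proof}
Draw $K$ in a small disk beside that strand, and join the two by a band with one full twist, so that the edges of the band form a clasp. This is a diagram of $L\#K$, since turning the ball containing $K$ once around removes the twist. By Lemma~\ref{clasplem}, $\AKh(L\#K)$ is computed by the total complex of
\[C_\sP\longrightarrow C_\sE\xrightarrow{\ x_p-x_q\ }C_\sE.\]
Here $\sP$ is the untwisted band, so $C_\sP$ also computes $\AKh(L\#K)$. The resolution $\sE$ cuts the band, so $C_\sE$ computes $\AKh(L)\otimes\AKh(K)$.

Suppose that $\AKh^k(L\#K)=0$. In grading $k$ both the total complex and its quotient $C_\sP$ are acyclic, so the cone of $x_p-x_q$ is acyclic. Thus $x_p-x_q$ acts invertibly on the homology of $C_\sE$ in grading $k$. But $(x_p-x_q)^3=0$, so this homology vanishes. By~\eqref{basic} we have $\AKh^0(K)\neq0$, and therefore $\AKh^k(L)=0$.
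\end{proof}

\begin{thm}\label{main}
For every annular link $L$ and every satellite as above,
\begin{equation}\label{satellite}
\deg L_{\mathbf m,\mathbf s}\geq(\min_im_i)\cdot\deg L.
\end{equation}
If $L$ satisfies the categorified wrapping conjecture, then so does $L_{m,\mathbf s}$.
\end{thm}

\begin{proof}
Let $\mu=\min_im_i$. For $1\leq j\leq\mu$ let $L_j$ be the sublink formed by the $j$-th strands of all the $T_i$, and let $L_0$ be the rest of the satellite, which may be empty. A single strand running through the ball $D^2\times I$ is a vertical strand with a local knot. So for $j\geq1$ the link $L_j$ is $L$ with a local knot, possibly trivial, on each component, and $\deg L_j\geq\deg L$ by Lemma~\ref{local}. Also $\deg L_0\geq0$ by~\eqref{basic}. Repeated use of Theorem~\ref{splitting} gives
\[\deg L_{\mathbf m,\mathbf s}\geq\deg L_0+\deg L_1+\dots+\deg L_\mu\geq\mu\deg L.\]

Now suppose that every $m_i$ equals $m$ and that $\deg L=\wrap(L)$. Take a meridional disk meeting $L$ in $\wrap(L)$ points, and confine each $T_i$ to a short piece of the neighborhood of $K_i$ away from this disk. The disk then meets $L_{m,\mathbf s}$ in $m\wrap(L)$ points, so
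\[m\wrap(L)\leq\deg L_{m,\mathbf s}\leq\wrap(L_{m,\mathbf s})\leq m\wrap(L).\qedhere\]
\end{proof}

\begin{thm}\label{chain}
Let $L^n$ be the annular closure of a vertical stack of $n$ clasps. Every string link satellite $L^n_{\mathbf m,\mathbf s}$ satisfies the categorified wrapping conjecture, even when the number of strands $m_i$ varies with the component.
\end{thm}

\begin{proof}
Apply Lemma~\ref{clasplem} to the $n$ clasps. If some label is $0$, the resolution misses a radial arc and has no essential circles. Each of the other $2^n$ states consists of exactly two essential circles, so the maps $x_p-x_q$ between these states vanish. Hence $\dim\AKh^{\pm2}(L^n)=2^n$ and $\deg L^n=2$. (The handedness of the chain does not matter, since taking the mirror image dualizes the complex.)

Let $\mu=\min_im_i$. By~\eqref{satellite}, $\deg L^n_{\mathbf m,\mathbf s}\geq2\mu$. A meridional disk between two cyclically consecutive clasps meets $L^n$ in two points of a single component, and every component arises in this way. Choosing a component with $m_i=\mu$ gives $\wrap(L^n_{\mathbf m,\mathbf s})\leq2\mu$, and~\eqref{basic} completes the proof.
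\end{proof}

Theorems~\ref{main} and~\ref{chain} also hold with integer coefficients. A finitely generated free complex over $\mathbb Z$ has non-zero homology exactly when it does so modulo some prime. The integral degree of a link is therefore the maximum of its degrees over the fields $\F_p$.

\end{document}
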